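\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Sharp Limit Theorems for Particle Current in SEP]{Sharp Space-Time Limit Theorems for Particle Current in the Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, involving only the motion of one particle, for the current between two regions in the symmetric exclusion process to be asymptotically Gaussian. The state space, the regions and the deterministic initial configuration are arbitrary. In the same generality we prove that currents observed at several times are jointly Gaussian in the limit, with the optimal rate for each linear combination, and we deduce an invariance principle. The main tool is a sharp zero-free region for the space-time generating function.
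\end{abstract}
\maketitle

\section{Introduction}

In the {\it symmetric exclusion process} (SEP), particles on a countable set $S$ attempt to jump from $x$ to $y$ at rate $p(x,y)=p(y,x)$, and jumps to occupied sites are suppressed. The standard reference is \cite[Chapter VIII]{Lbook}. We study the fluctuations of the current, the net number of particles carried from one part of $S$ to the other.

The problem is best understood for nearest-neighbor jumps on $\Z$. In equilibrium the central limit theorem goes back to Arratia \cite{Ar} and De Masi and Ferrari \cite{DF}, and Peligrad and Sethuraman \cite{PS} proved convergence of the whole path. For product initial measures with a smooth profile, Jara and Landim \cite{JL,JL2} found the finite-dimensional limits, also under bond disorder. Tightness in the homogeneous case, for smooth profiles bounded away from $0$ and $1$, was obtained much later by Erhard, Franco and Xu \cite{EFX} from fine estimates on space-time correlations. Derrida and Gerschenfeld \cite{DG} treated step profiles at one time by exact methods. All of these arguments use the geometry of the lattice, as do the space-time cumulant bounds of Erhard and Hairer \cite{EH} for the stationary process in dimension $d\geq3$.

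An approach that needs no geometry comes from the theorem of Borcea, Br\"and\'en and Liggett \cite{BBL} that SEP preserves the strong Rayleigh property. Liggett \cite{L} used it to answer a question of Pemantle \cite{Pe} on the current from a step. Vandenberg-Rodes \cite{VR} then proved a central limit theorem on general state spaces, for partitions that satisfy a balance condition. Ghosh, Liggett and Pemantle \cite{GLP} and Michelen and Sahasrabudhe \cite{MS} have since proved multivariate limit theorems for strongly Rayleigh laws. These results see only one time, because occupation variables at different times can be positively correlated, and then their joint law is not strongly Rayleigh.

In this paper we replace the hypotheses of \cite{VR} by an exact criterion, and we extend the limit theorem to several times and to paths. As an example we find the limiting process for every symmetric walk on $\Z$ attracted to a stable law of index $\alpha\in(1,2]$, from deterministic configurations with any macroscopic profile.

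\section{Particle current}

Throughout we make the usual assumption $R:=\sup_x\sum_yp(x,y)<\infty$, and we set $p(x,x)=0$. We use the stirring construction. Each pair $\{x,y\}$ has a Poisson clock of rate $p(x,y)$, whose rings exchange the labels at $x$ and $y$. If $\xi_t^x$ is the position of the label that started at $x$, then SEP started from the deterministic configuration $\eta$ is given by $\eta_t(\xi^x_t)=\eta(x)$. Each label moves as the chain $X_t$ with rates $p$. Write $p_t(x,y)$ for its transition probabilities and $U(t)$ for its semigroup.

For a partition $S=A\cup B$, the current from $A$ to $B$ is
\[W_t=\sum_x\eta(x)\big[1_B(\xi_t^x)-1_B(x)\big].\]
More generally, for $f:S\to[0,1]$ let $W_t(f)=\sum_x\eta(x)[f(\xi_t^x)-f(x)]$. We say that $W_t(f)$ is {\it defined} if
\begin{equation}\label{defined}
\sum_x\eta(x)\,\E^x|f(X_t)-f(x)|<\infty .
\end{equation}
For $f=1_B$ this is no restriction. If (\ref{defined}) fails, then infinitely many particles change sides almost surely, by Chebyshev's inequality and (\ref{indep}) below.

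The theorem of \cite{VR} has three hypotheses. The first, which implies (\ref{defined}), is that
\[m(t):=\sum_{x\in A}P^x(X_t\in B)<\infty\quad\mbox{for all }t.\]
The second is that $B$ is {\it balanced}: for some $c>0$ and all $x$, the limit points of $P^x(X_t\in B)$ as $t\to\infty$ lie in $(c,1-c)$. The third is that
\begin{equation}\label{rigid}
\sup_t\sum_{x:\,\eta(x)=1}\E(1-\eta_t(x))=\infty.
\end{equation}
The conclusion is that the normalized current tends to $\mathcal N(0,1)$, with error at most $C(\Var W_t)^{-1/2}$. The balance condition is not necessary, but it cannot simply be deleted either (Example 2).

To state the exact condition, put
\[\rho_t=U(t)\eta=\E\eta_t,\qquad h_t=U(t)1_B,\qquad \nabla f(x,y)=f(y)-f(x),\]
and
\begin{equation}\label{proxy}
\V_t=\int_0^t\sum_{x,y}p(x,y)\,[\nabla h_{t-s}(x,y)]^2\,\rho_s(x)(1-\rho_s(y))\,ds .
\end{equation}
This depends only on the one-particle chain. We write $\overline F=(F-\E F)/\sqrt{\Var F}$, and $d$ for the Kolmogorov distance.

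\begin{theorem}\label{one}
Whenever $W_t$ is defined, $\V_t\leq\Var W_t\leq2\V_t<\infty$. If $\V_t>0$, then
\[\frac{c}{\sqrt{1+\V_t}}\leq d(\overline{W_t},\mathcal N)\leq\frac{C}{\sqrt{1+\V_t}},\]
with absolute constants $c,C>0$. In particular, $\overline{W_t}\Rightarrow\mathcal N(0,1)$ if and only if $\V_t\to\infty$.
\end{theorem}

The rates, the partition and $\eta$ are allowed to change with $t$. The lower bound on the variance is, after exchanging the roles of $\eta$ and $B$, the estimate behind the proof in \cite{VR}. What is new is that it never loses more than a factor of two. In the balanced case the criterion becomes very simple.

\begin{corollary}\label{cor}
Let $p$ be irreducible and $m$ finite. Suppose that one of the two sets $B$ and $\{x:\eta(x)=1\}$ is balanced. Then $\overline{W_t}\Rightarrow\mathcal N(0,1)$ if and only if the other set is infinite and has infinite complement.
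\end{corollary}

Our main result concerns several times at once. Let $\kappa_n$ denote the $n$th cumulant.

\begin{theorem}\label{several}
Suppose $W_{t_1}(f_1),\dotsc,W_{t_\ell}(f_\ell)$ are defined. For real $a_j$, not all zero, let
\[F=\sum_{j=1}^\ell a_jW_{t_j}(f_j),\qquad K=\sum_{j=1}^\ell|a_j|,\qquad\sigma^2=\Var F.\]
Then $\E e^{\lambda F}$ is an entire function with no zeros in $|\lambda|<\pi/K$, and
\begin{equation}\label{cumulant}
|\kappa_n(F)|\leq180\;n!\,(K/\pi)^{n-2}\sigma^2\qquad(n\geq2).
\end{equation}
If $\sigma>0$, then $d(\overline F,\mathcal N)\leq CK/\sigma$ with $C$ absolute.
\end{theorem}

Consequently, along any sequence of systems, a vector of $\ell$ centered currents divided by a factor tending to infinity converges to a Gaussian vector as soon as its covariance matrix converges. Indeed, by (\ref{cumulant}) all cumulants of order $n\geq3$ of each linear combination tend to zero. The constants $1$ and $2$ in Theorem \ref{one} and $\pi$ in Theorem \ref{several} are best possible (Example 1).

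For paths we assume that $m$ is finite. Then $q:=\sum_{x\in A,y\in B}p(x,y)$ is finite, since $m(t)\geq qte^{-Rt}$. The clocks between $A$ and $B$ together ring at rate $q$, and $W_t$ is the net number of particle jumps from $A$ to $B$. Let
\[Z_T(u)=\frac{W_{uT}-\E W_{uT}}{\sqrt{m(T)}},\qquad0\leq u\leq1,\]
where the initial configuration may depend on $T$. We call this family {\it $C$-tight} if, as $T\to\infty$, it is tight in $D[0,1]$ and all its limit points have continuous paths.

\begin{theorem}\label{path}
Let $m$ be finite and unbounded.
\begin{enumerate}
\item[(a)] The finite-dimensional distributions of $Z_T$ are tight, and all their limit points are centered Gaussian.
\item[(b)] If
\begin{equation}\label{increase}
\limsup_{t\to\infty}\frac{m(\delta t)}{m(t)}<1\quad\mbox{for some }\delta\in(0,1),
\end{equation}
then $Z_T$ is $C$-tight. It then converges to a continuous Gaussian process if and only if its covariances converge.
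\item[(c)] If $\eta$ is fixed and $\liminf_t\Var W_t/m(t)>0$, then (\ref{increase}) is necessary for $C$-tightness.
\end{enumerate}
\end{theorem}

We do not have a necessary and sufficient condition for tightness outside the setting of (c).

\section{Negative dependence and moments of the current}

A polynomial with complex coefficients is {\it stable} if it does not vanish when all its variables lie in the open upper half-plane. For finite $S$, a probability measure on $\{0,1\}^S$ is {\it strongly Rayleigh} if $\E\prod_xz_x^{\eta(x)}$ is stable. Point masses are strongly Rayleigh, and reweighting by $\prod_xw(x)^{\eta(x)}$ with $w>0$ preserves the property. We use the following results of \cite{BBL}; an elementary proof of the third is in \cite[Section 5]{L}.
\begin{enumerate}
\item SEP preserves the strong Rayleigh property.
\item Strongly Rayleigh measures are negatively associated: increasing functions of disjoint sets of coordinates have nonpositive covariance.
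\item If $Q$ is stable and affine in each variable, and $\tau$ exchanges two variables, then $rQ+(1-r)\tau Q$ is stable for $0\leq r\leq1$.
\end{enumerate}
In particular $\Cov(\eta_t(x),\eta_t(y))\leq0$ for $x\neq y$, also when $S$ is infinite.

Let $F$ be as in Theorem \ref{several}, and put
\[g_s=\sum_{j:\,t_j>s}a_jU(t_j-s)f_j,\qquad\mbox{so that }|\nabla g_s|\leq K .\]
Theorems \ref{one} and \ref{several} rest on three propositions.

\begin{prop}\label{variance}
The variance of $F$ is finite, and
\begin{equation}\label{varformula}
\Var F=\int_0^\infty\sum_{x,y}p(x,y)[\nabla g_s(x,y)]^2\,\E\big[\eta_s(x)(1-\eta_s(y))\big]\,ds.
\end{equation}
\end{prop}

\begin{prop}\label{real}
Let $K=1$ and $\psi(u)=e^u-1-u$. For all real $\lambda$,
\[\log\E e^{\lambda(F-\E F)}\leq2e^{|\lambda|}\psi(|\lambda|)\Var F .\]
\end{prop}

\begin{prop}\label{zeros}
Let $K=1$. Then $\E e^{\lambda F}\neq0$ for all complex $\lambda$ with $|\lambda|<\pi$.
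\end{prop}

Deducing a central limit theorem from a zero-free region is an old idea; see \cite{LPRS,MS}. For a variable with values in $\{0,\dotsc,N\}$, a zero-free disc alone gives the rate $(\log N)/\sigma$, and this is sharp \cite{MS}. Proposition \ref{real} is what removes the logarithm here, and so permits infinitely many particles.

\begin{proof}[Proof of Theorem \ref{several}]
By scaling we may take $K=1$. The function $\E e^{\lambda F}$ is entire by Proposition \ref{real}. By Proposition \ref{zeros},
\[\Lambda(\lambda)=\log\E e^{\lambda(F-\E F)}=\sum_{n\geq2}\kappa_n(F)\frac{\lambda^n}{n!}\]
is analytic for $|\lambda|<\pi$. In that disc
\[\operatorname{Re}\Lambda(\lambda)\leq\Lambda(\operatorname{Re}\lambda)\leq H:=2e^\pi\psi(\pi)\sigma^2 .\]
Since $\Lambda(0)=0$, Carath\'eodory's inequality bounds the $n$th Taylor coefficient by $2H\pi^{-n}$ in modulus. As $4e^\pi\psi(\pi)/\pi^2<180$, this is (\ref{cumulant}).

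The last step is standard (compare \cite{SS}). For real $|\theta|\leq\sigma/400$, summing (\ref{cumulant}) over $n\geq3$ gives
\[|\Lambda(i\theta/\sigma)+\theta^2/2|\leq100|\theta|^3/\sigma\leq\theta^2/4 .\]
Hence $|\E e^{i\theta\overline F}-e^{-\theta^2/2}|\leq100|\theta|^3e^{-\theta^2/4}/\sigma$ on this range. Esseen's smoothing inequality yields $d(\overline F,\mathcal N)\leq C/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Apply (\ref{varformula}) with $g_s=h_{t-s}$ for $s<t$. For $x\neq y$,
\[\E[\eta_s(x)(1-\eta_s(y))]=\rho_s(x)(1-\rho_s(y))-\Cov(\eta_s(x),\eta_s(y)).\]
Negative correlation, Cauchy--Schwarz and the inequality of arithmetic and geometric means give
\[0\leq-\Cov(\eta_s(x),\eta_s(y))\leq\tfrac12\big[\rho_s(x)(1-\rho_s(y))+\rho_s(y)(1-\rho_s(x))\big].\]
The weight $p\,[\nabla h_{t-s}]^2$ is symmetric in $x,y$, so $\V_t\leq\Var W_t\leq2\V_t$.

The upper bound on $d$ follows from Theorem \ref{several} and $d\leq1$. For the lower bound let $\sigma^2=\Var W_t$. By Chebyshev's inequality, at least $3/4$ of the law of $W_t$ sits on at most $4\sigma+1$ integers. So there is an atom of mass at least $3/(16\sigma+4)$, and $d$ is at least half of that. Finally, weak convergence to a continuous law is equivalent to convergence in $d$.
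\end{proof}

We turn to the propositions. Write $\langle f,\eta\rangle=\sum_xf(x)\eta(x)$, and let $S_N\nearrow S$ be finite sets.

\begin{proof}[Proof of Proposition \ref{variance}]
First let $\eta$ have finitely many particles. Let $(\mathcal F_s)$ be the natural filtration. We use the familiar martingale
\begin{equation}\label{martingale}
M_s=\E[F\mid\mathcal F_s]-\E F=\mathrm{const}+\sum_{j:\,t_j\leq s}a_j\langle f_j,\eta_{t_j}\rangle+\langle g_s,\eta_s\rangle .
\end{equation}
It is bounded, and absolutely continuous between particle jumps. It jumps by $\nabla g_s(x,y)$ when a particle moves from $x$ to $y$, which happens at rate $p(x,y)\eta_s(x)(1-\eta_s(y))$. Taking the mean of its quadratic variation gives (\ref{varformula}).

The case of a single particle, summed over starting points, shows that for any $\eta$
\begin{equation}\label{indep}
\int_0^\infty\sum_{x,y}p(x,y)[\nabla g_s(x,y)]^2\rho_s(x)\,ds=\sum_x\eta(x)\Var^x\Big(\sum_ja_jf_j(X_{t_j})\Big).
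\end{equation}
The right side is finite by (\ref{defined}), and the left side dominates the integral in (\ref{varformula}).

For general $\eta$, let $F^N$ correspond to $\eta1_{S_N}$. By (\ref{defined}), $F^N\to F$ in $L^1$. For $N'>N$, the difference $F^{N'}-F^N$ is the functional for the configuration $\eta1_{S_{N'}\setminus S_N}$. Its variance is therefore at most a tail of the series in (\ref{indep}), so $F^N\to F$ in $L^2$. The occupation variables converge almost surely, and (\ref{varformula}) follows by dominated convergence.
\end{proof}

\begin{lemma}\label{finite}
It suffices to prove Propositions \ref{real} and \ref{zeros} for finite $S$.
\end{lemma}

\begin{proof}
Suppose $\eta$ has finitely many particles, and keep only the clocks inside $S_N$. Each label visits finitely many sites in bounded time. So the resulting functionals $F^N$ are uniformly bounded, and almost surely equal to $F$ for large $N$. A general $\eta$ is in turn approximated by $\eta1_{S_N}$, as above.

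In both steps $F^N\to F$ in $L^2$, so Proposition \ref{real} passes to the limit by Fatou's lemma. It also gives $\sup_N\E e^{\lambda F^N}<\infty$ for every real $\lambda$. Hence $\E e^{\lambda F^N}\to\E e^{\lambda F}$ locally uniformly on $\C$. The limit equals $1$ at the origin, so Proposition \ref{zeros} passes to the limit by Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Let $S$ be finite and $\lambda\neq0$. Let $P^\lambda_s$ be the probability measure with density proportional to $e^{\lambda M_s}$. We claim that
\begin{equation}\label{tilt}
P_s^\lambda(\eta_s(x)=1)\leq e^{|\lambda|}\rho_s(x),\qquad P_s^\lambda(\eta_s(x)=0)\leq e^{|\lambda|}(1-\rho_s(x)).
\end{equation}

Consider a strongly Rayleigh measure $\mu$ with a fixed number of particles, reweighted by $\prod_yw(y)^{\eta(y)}$ where $\max w/\min w\leq e^b$. Multiplying $w$ by a constant does not change the reweighted measure, so assume $1\leq w\leq e^b$. By negative association,
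\[\E^\mu\Big[\eta(x)\prod_yw(y)^{\eta(y)}\Big]\leq e^b\,\E^\mu\eta(x)\;\E^\mu\prod_{y\neq x}w(y)^{\eta(y)}\leq e^b\,\E^\mu\eta(x)\;\E^\mu\prod_yw(y)^{\eta(y)} .\]
So reweighting multiplies the probability of a particle at $x$ by at most $e^b$. The same holds for holes, since the weight is also proportional to $\prod_y(e^b/w(y))^{1-\eta(y)}$.

By (\ref{martingale}), the law of $\eta_s$ under $P_s^\lambda$ is obtained from the point mass at $\eta$ by alternately running SEP and reweighting. The weights are $e^{\lambda a_jf_j}$ at the times $t_j\leq s$, and finally $e^{\lambda g_s}$. All intermediate measures are strongly Rayleigh with a fixed number of particles. Running SEP applies the positive linear operator $U(\cdot)$ to the one-site marginals, and the exponents $b$ add up to at most $|\lambda|K=|\lambda|$. This proves (\ref{tilt}).

From the description of the jumps of $M$, for $s\notin\{t_j\}$,
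\[\frac d{ds}\log\E e^{\lambda M_s}=\sum_{x,y}p(x,y)\,\psi(\lambda\nabla g_s(x,y))\,P_s^\lambda(\eta_s(x)=1,\ \eta_s(y)=0).\]
Since $|\nabla g_s|\leq1$, we have $\psi(\lambda\nabla g_s)\leq\psi(|\lambda|)[\nabla g_s]^2$. By (\ref{tilt}), the last probability is at most $e^{|\lambda|}\min(\rho_s(x),1-\rho_s(y))$. For $u,v\in[0,1]$,
\[\min(u,1-v)+\min(v,1-u)=\min(u+v,2-u-v)\leq2[u(1-v)+v(1-u)].\]
(If $u+v\leq1$ this follows from $4uv\leq(u+v)^2\leq u+v$; otherwise replace $u,v$ by $1-u,1-v$.) Pairing $(x,y)$ with $(y,x)$, we obtain
\[\frac d{ds}\log\E e^{\lambda M_s}\leq2e^{|\lambda|}\psi(|\lambda|)\sum_{x,y}p(x,y)[\nabla g_s(x,y)]^2\rho_s(x)(1-\rho_s(y)).\]
By negative correlation the last sum is at most the integrand in (\ref{varformula}). Now integrate in $s$.
\end{proof}

We record a one-particle identity. Taking $\eta\equiv1$ in the computation (\ref{indep}) gives, for bounded $f$,
\begin{equation}\label{energy}
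\int_0^t\sum_{x,y}p(x,y)[\nabla U(s)f(x,y)]^2\,ds=\sum_x\Var^xf(X_t),
\end{equation}
where both sides may be infinite. For $f=1_G$ the right side is $m_G(2t)$, where
\[m_G(t)=\sum_{x\notin G,\,y\in G}p_t(x,y)=\tfrac12\sum_x|U(t)1_G(x)-1_G(x)| .\]
In particular $m=m_B$ is nondecreasing. Condition (\ref{rigid}) says that $m_G$ is unbounded for $G=\{\eta=1\}$.

\begin{proof}[Proof of Corollary \ref{cor}]
If $A$, $B$, the set of particles or the set of holes is finite, then $|W_t|$ is at most its cardinality, and there is no central limit theorem.

For the converse, we first show that $m_G$ is unbounded when $G$ and its complement are infinite. Suppose it is bounded. By (\ref{energy}) there are times $s_n$ at which $\sum_{x,y}p\,[\nabla U(s_n)1_G]^2\to0$. Along a subsequence $U(s_n)1_G$ converges pointwise, and by irreducibility the limit is a constant $\beta$. Fatou's lemma gives $\sum_x|\beta-1_G(x)|<\infty$, which is impossible.

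If $\{\eta=1\}$ is balanced, replace $s$ by $t-s$ in (\ref{proxy}). Fatou's lemma and (\ref{energy}) give
\[\liminf_{t\to\infty}\V_t\geq c^2\sup_tm_B(t)=\infty.\]
If $B$ is balanced, we argue as in \cite{VR}, using
\begin{equation}\label{dual}
\Var W_t\geq\int_0^t\sum_{x,y}p(x,y)[\nabla\rho_s(x,y)]^2h_{t-s}(x)(1-h_{t-s}(y))\,ds .
\end{equation}
For finite $S$ this is Theorem \ref{one} with $\eta$ and $1_B$ exchanged. The exchange does not alter the variance, because the permutation $\xi_t$ has the same law as its inverse. The inequality survives the two approximations of Lemma \ref{finite}, by Fatou's lemma. Hence $\liminf_t\Var W_t\geq c^2\sup_tm_{\{\eta=1\}}(t)=\infty$.
\end{proof}

The last step needs only (\ref{rigid}) and not irreducibility, so the theorem of \cite{VR} is contained in Theorem \ref{one}.

\section{Zeros of the space-time generating function}

In this section we prove Proposition \ref{zeros}, for finite $S$. An observation at an intermediate time multiplies the variables of the generating polynomial by complex numbers, and this destroys stability. We therefore keep track of a zero-free disc instead of a half-plane. Each observation shrinks the disc slightly, while the dynamics does not shrink it at all.

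On polynomials in $(z_x)_{x\in S}$ that are affine in each variable, SEP acts by
\[\mathcal T_t=\exp\Big(t\sum_{\{x,y\}}p(x,y)(\tau_{xy}-I)\Big),\]
where $\tau_{xy}$ exchanges $z_x$ and $z_y$. The next lemma is the preservation theorem of \cite{BBL}, transferred to discs by a standard device (see \cite{BB}).

\begin{lemma}\label{disc}
Let $D\subset\C$ be an open disc or half-plane. If $Q$ is affine in each variable and has no zeros in $D^S$, then $\mathcal T_tQ$ has no zeros in $D^S$.
\end{lemma}

\begin{proof}
Let $\phi(w)=(\alpha w+\beta)/(\gamma w+\delta)$ map the upper half-plane onto $D$. Its denominator does not vanish there. So $Q$ has no zeros in $D^S$ exactly when
\[\widetilde Q(w)=Q\big((\phi(w_x))_x\big)\prod_x(\gamma w_x+\delta)\]
is stable. The polynomial $\widetilde Q$ is affine in each variable, and $Q\mapsto\widetilde Q$ is linear and commutes with each $\tau_{xy}$. For $s\geq0$, the operator $\exp(s(\tau_{xy}-I))$ is a convex combination of $I$ and $\tau_{xy}$. By fact (3) of Section 3, it preserves the absence of zeros in $D^S$. By the Trotter product formula and Hurwitz's theorem, $\mathcal T_tQ$ either has no zeros in $D^S$ or vanishes identically. The latter is impossible since $\mathcal T_t$ is invertible.
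\end{proof}

For $0<\theta\leq\pi/2$, let
\[D_\theta=\{z\in\C:|z-1|<\tan(\theta/2)\,|z+1|\}.\]
This is the open ball of radius $\theta$ about $1$ in the spherical metric $2|dz|/(1+|z|^2)$. It is a disc when $\theta<\pi/2$, and the right half-plane when $\theta=\pi/2$. Since $2|z|\leq1+|z|^2$, the path $s\mapsto e^{s\zeta}z$ has spherical speed at most $|\zeta|$. Therefore
\begin{equation}\label{shrink}
e^\zeta D_\theta\subset D_{\theta+\varepsilon}\qquad\mbox{if }|\zeta|\leq\varepsilon\mbox{ and }\theta+\varepsilon\leq\pi/2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{zeros}]
Order the times so that $0=t_0\leq t_1\leq\dots\leq t_\ell$. Fix $|\lambda|<\pi$, and put
\[\zeta_j(x)=\lambda a_j\big(f_j(x)-\tfrac12\big),\qquad\theta_j=\frac\pi2-\frac{|\lambda|}2\sum_{i\leq j}|a_i| .\]
Then $|\zeta_j(x)|\leq\theta_{j-1}-\theta_j$, and $\theta_\ell>0$ because $K=1$. Define
\[Q_j(z)=\E\Big[\exp\Big(\sum_{i\leq j}\langle\zeta_i,\eta_{t_i}\rangle\Big)\prod_xz_x^{\eta_{t_j}(x)}\Big].\]
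The monomial $Q_0=\prod_xz_x^{\eta(x)}$ has no zeros in $D_{\theta_0}^S$. By the Markov property,
\[Q_j(z)=(\mathcal T_{t_j-t_{j-1}}Q_{j-1})\big((e^{\zeta_j(x)}z_x)_x\big).\]
By induction, Lemma \ref{disc} and (\ref{shrink}) show that $Q_j$ has no zeros in $D_{\theta_j}^S$. In particular $Q_\ell(1,\dotsc,1)\neq0$. The number of particles is conserved, so $\sum_j\langle\zeta_j,\eta_{t_j}\rangle$ differs from $\lambda F$ by a constant. Thus $\E e^{\lambda F}\neq0$.
\end{proof}

\section{The current as a process}

We now prove Theorem \ref{path}. As in \cite{PS,EFX}, tightness comes from high moments of the increments. Here Theorem \ref{several} supplies them directly.

\begin{lemma}\label{increments}
Let $m$ be finite. For every $\eta$, all $s\leq t$ and all integers $k\geq1$,
\begin{gather*}
\Var(W_t-W_s)\leq2m(t-s),\\
\E\big|W_t-W_s-\E(W_t-W_s)\big|^{2k}\leq C_k(1+m(t-s))^k .
\end{gather*}
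\end{lemma}

\begin{proof}
Let $\tau=t-s$ and $F=W_t-W_s$. Then $g_r=h_{t-r}$ for $s\leq r<t$, and $g_r=U(s-r)(h_\tau-1_B)$ for $r<s$. Pairing $(x,y)$ with $(y,x)$ in (\ref{varformula}) and then using (\ref{energy}),
\[\Var F\leq\frac12\int_0^t\sum_{x,y}p\,[\nabla g_r]^2dr\leq\frac12\sum_xh_\tau(x)(1-h_\tau(x))+\frac12\sum_x(h_\tau(x)-1_B(x))^2 .\]
Each of the last two sums is at most $\sum_x|h_\tau(x)-1_B(x)|=2m(\tau)$. The centered moment of order $2k$ is a sum of products of at most $k$ cumulants, of orders between $2$ and $2k$. So the second bound follows from (\ref{cumulant}) with $K=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
By Lemma \ref{increments}, all moments of $Z_T(u)$ are bounded as $T\to\infty$, uniformly in $u$. Part (a) follows from the remark after Theorem \ref{several}.

For (b), iterate (\ref{increase}) and use the monotonicity of $m$. This gives $\gamma\in(0,1]$ such that, for large $T$,
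\[1+m(s)\leq C(s/T)^\gamma m(T)\qquad(1\leq s\leq T).\]
Divide $[0,1]$ into $\lfloor T\rfloor$ equal intervals, and let $\widetilde Z_T$ be the linear interpolation of $Z_T$ between their endpoints. Lemma \ref{increments} gives
\[\E|\widetilde Z_T(u)-\widetilde Z_T(v)|^{2k}\leq C_k'|u-v|^{\gamma k},\]
first for grid points and then for all $u,v$. With $k>1/\gamma$, Kolmogorov's criterion shows that $\widetilde Z_T$ is tight in $C[0,1]$.

On a time interval of length at most $2$, the oscillation of $W$ is bounded by a Poisson variable of mean $2q$, and that of $\E W$ by $2q$. Hence $\sup_u|Z_T(u)-\widetilde Z_T(u)|$ is $O(\log T/\sqrt{m(T)})$ in probability. This tends to zero because $m(T)\geq cT^\gamma$. So $Z_T$ is $C$-tight. By (a) and the moment bounds, each limit point is centered Gaussian with the limiting covariance, which proves (b).

For (c), $C$-tightness, $Z_T(0)=0$ and the fourth moment bound imply
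\[\lim_{\delta\to0}\limsup_{T\to\infty}\E Z_T(\delta)^2=0.\]
But $\E Z_T(\delta)^2\geq c\,m(\delta T)/m(T)$ for large $T$, with $c>0$ independent of $\delta$. This gives (\ref{increase}).
\end{proof}

\section{Examples}

1. {\it Sharpness of the constants.} Let $S$ consist of two sites joined at rate $1$, with $B$ one of them and a single particle at the other. Then $W_t$ is Bernoulli with parameter $r=(1-e^{-2t})/2$, and
\[\Var W_t=\frac{1-e^{-4t}}4,\qquad\V_t=\frac{1-e^{-4t}}8+\frac{te^{-4t}}2 .\]
The ratio tends to $1$ as $t\to0$ and to $2$ as $t\to\infty$. The function $\E e^{\lambda W_t}$ vanishes at $i\pi+\log((1-r)/r)$, which tends to $i\pi$. So $\pi$ cannot be increased in either of its occurrences in Theorem \ref{several}.

\medskip
2. {\it Unbalanced partitions.} Let $S=\Z$, $B=\{x>0\}$ and $\eta=1_A$. Take nearest-neighbor rates $p(x,x+1)=1$ for $x\geq0$ and $p(-k,-k+1)=\varepsilon_k$ for $k\geq1$, with $\varepsilon_1=1$. Suppose $\varepsilon_1,\dotsc,\varepsilon_k$ are chosen. The chain restricted to $\{x\geq-k\}$ is symmetric and irreducible on an infinite set, so its transition probabilities tend to zero. Choose $t_k\geq k$ so that, for this restricted chain,
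\[\sum_{x=-k}^0P^x(X_{t_k}\leq0)<1/k,\]
and set $\varepsilon_{k+1}=1/(kt_k)$. The clock on $\{-k-1,-k\}$ rings before $t_k$ with probability at most $1/k$. Therefore $P(W_{t_k}=k+1)\geq1-2/k$, and the central limit theorem fails. Yet $m$ is finite, and (\ref{rigid}) holds by the proof of Corollary \ref{cor}. So the partition is unbalanced, and the theorem of \cite{VR} is false without its balance condition.

Now take two copies of this chain, join corresponding sites at rate $1$, and use the same partition in both copies. It is still unbalanced. If one copy starts full and the other empty, then $\rho_t=(1\pm e^{-2t})/2$, and Corollary \ref{cor} gives the central limit theorem. By (\ref{proxy}) and (\ref{energy}), $\Var W_t$ is of order $m(t)$ in this case.

\medskip
3. {\it Random walks.} Let $S=\Z$ and $B=\{x>0\}$, with irreducible rates $p(x,y)=p(y-x)$. Suppose that $\mu_2(x)=\sum_{|n|\leq x}n^2p(n)$ is regularly varying of index $2-\alpha$, where $1<\alpha\leq2$. This is the condition for attraction to a symmetric stable law of index $\alpha$ \cite[XVII.5]{Fe}. Choose $b=b(T)\to\infty$ with $T\mu_2(b)/b^2\to1$. Then
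\[\nu_T=T\sum_np(n)(n/b)^2\delta_{n/b}\]
converges vaguely to the symmetric measure $\nu$ with $\nu[-x,x]=x^{2-\alpha}$ for $x>0$. When $\alpha=2$ this is $\delta_0$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give $\nu_T[-x,x]\leq Cx^{2-\alpha+\varepsilon}$ for $x\geq1$ and large $T$. Summing over dyadic shells,
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{T\to\infty}\int_{|z|>L}|z|^{-1}\nu_T(dz)=0 .
\end{equation}
Thus $X_{tT}/b\Rightarrow Y_t$ from $X_0=0$, where $Y$ is the stable process with
\[\E e^{i\theta Y_t}=\exp\Big(-t\int\frac{1-\cos\theta z}{z^2}\,\nu(dz)\Big).\]
Let $k_t$ be the density of $Y_t$, and put $k_t(x,z)=\int_0^1k_t(x+vz)\,dv$.

\begin{theorem}\label{walk}
Let $u:\R\to[0,1]$ be measurable. Suppose the deterministic initial configurations $\eta^T$ satisfy $b^{-1}\sum_x\eta^T(x)\varphi(x/b)\to\int u\varphi$ for all continuous $\varphi$ of compact support. Put $u_r=k_r*u$. Then $\big((W_{tT}-\E W_{tT})/\sqrt b\big)_{0\leq t\leq1}$ converges in $D[0,1]$, with its covariances, to the continuous centered Gaussian process with covariance
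\[\Gamma(s,t)=\int_0^{s\wedge t}\!dr\int\nu(dz)\int dx\;k_{s-r}(x,z)\,k_{t-r}(x,z)\,u_r(x)\,(1-u_r(x+z)).\]
\end{theorem}

Let $k^T_r(x)=b\,p_{rT}(0,\lfloor bx\rfloor)$. By Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL}, $k_r^T\to k_r$ uniformly for each $r>0$, and hence also in $L^1$. We also need the following.

\begin{lemma}\label{decay}
As $t\to\infty$, $\Cov(\eta_t(x),\eta_t(y))\to0$ uniformly in $\eta$ and in $x\neq y$.
\end{lemma}

\begin{proof}
By approximation, assume $\eta$ has finitely many particles. Let $c_t(x,y)=|\Cov(\eta_t(x),\eta_t(y))|$, including on the diagonal. By conservation and negative correlation,
\[c_t(x,x)=\sum_{y\neq x}c_t(x,y)\leq\tfrac14.\]
So $c_t$ is diagonally dominant, hence positive definite, and its row sums are at most $1/2$.

Let $V_2(t)$ and $U_2(t)$ be the semigroups of two particles with and without exclusion, and let $V_2$ generate the first. As in \cite{L,VR}, duality gives $\partial_tc_t=V_2c_t+p\,[\nabla\rho_t]^2$ off the diagonal. Moreover $V_2(\tau)c\leq U_2(\tau)c$ off the diagonal for bounded symmetric positive definite $c$ \cite[VIII, Proposition 1.7]{Lbook}. Duhamel's formula on $[t-\tau,t]$ now gives, for $x\neq y$,
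\[c_t(x,y)\leq\tfrac12\sup_zp_\tau(0,z)+\tau\sup_{r\geq t-\tau}\ \sup_np(n)\Big(\sum_z|p_r(0,z+n)-p_r(0,z)|\Big)^2 .\]
The last sum tends to zero as $r\to\infty$ for each $n$, by the local limit theorem in $L^1$, and $p(n)\to0$ as $|n|\to\infty$. Let $t\to\infty$ and then $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walk}]
We have $m(t)=\E^0X_t^+$. The jumps of size at most $Lb$ contribute a bounded second moment to $X_{tT}/b$, and by (\ref{tail}) the others contribute a small first moment when $L$ is large. This gives uniform integrability, so
\[m(tT)/b\to t^{1/\alpha}\E Y_1^+.\]
Thus (\ref{increase}) holds, and by Theorem \ref{path} it remains only to compute the covariance.

Define $k_r^T(x,z)$ from $k_r^T$ as $k_r(x,z)$ was defined from $k_r$. For integer $x$ we have $h_{rT}(x)=\int_{-\infty}^{x/b}k_r^T$. So $\nabla h_{rT}(x,x+n)=z\,k_r^T(x/b,z)$, where $z=n/b$. For $0<s\leq t$, polarizing (\ref{varformula}) gives
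\[\frac1b\Cov(W_{sT},W_{tT})=\int_0^sdr\int I_T(r,z)\,\nu_T(dz),\]
where
\[I_T(r,z)=\frac1b\sum_xk^T_{s-r}(x/b,z)\,k^T_{t-r}(x/b,z)\,\E\big[\eta_{rT}(x)(1-\eta_{rT}(x+bz))\big].\]

Fix $r\in(0,s)$. The local limit theorem and the hypothesis on $\eta^T$ show that $\rho_{rT}(\lfloor bx\rfloor)\to u_r(x)$ locally uniformly. Let $z_T\to z$, with $bz_T$ a nonzero integer. Regard the three factors in $I_T(r,z_T)$ as step functions of $x/b$. The first converges in $L^1$ and the second uniformly. The third is bounded and, by Lemma \ref{decay}, converges locally uniformly to $u_r(\cdot)(1-u_r(\cdot+z))$. Hence $I_T(r,z_T)$ tends to the innermost integral in $\Gamma(s,t)$.

Since $b^{-1}\sum_xk^T_{s-r}(x/b,z)=1$, we also have
\[0\leq I_T(r,z)\leq\min\big(\|k_\delta^T\|_\infty,\,|z|^{-1}\big)\qquad\mbox{for }r\leq s-\delta .\]
Together with (\ref{tail}), this shows that $\int I_T(r,z)\nu_T(dz)$ converges to the desired limit, boundedly for $r\in(0,s-\delta]$. By Cauchy--Schwarz and (\ref{energy}), the range $r\in[s-\delta,s]$ contributes at most $b^{-1}\sqrt{m(2\delta T)\,m(2tT)}$, whose limit is $O(\delta^{1/(2\alpha)})$. Letting $\delta\to0$ completes the proof.
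\end{proof}

For the step $\eta=1_{\{x\leq0\}}$, Theorem \ref{walk} gives $\Var W_t\sim\Gamma(1,1)\,b(t)$ with $\Gamma(1,1)>0$. This contains the order $t^{1/\alpha}$ that Liggett \cite{L} predicted in the domain of normal attraction. When $\varsigma^2=\sum_nn^2p(n)$ is finite, we may take $b=\varsigma\sqrt T$, and $Y$ is standard Brownian motion. The Gaussian integral in $x$ can then be evaluated, and
\[\lim_{t\to\infty}\frac{\Var W_t}{\varsigma\sqrt t}=\int_0^1\frac{\arctan\sqrt r}{2\pi^{3/2}\sqrt{1-r}}\,dr=\frac{\sqrt2-1}{2\sqrt\pi}.\]
This sharpens the two-sided bounds of \cite{L} to a limit, and agrees with \cite{DG} for nearest-neighbor jumps.

\end{document}
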